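# Exact multiplicity of positive NLS bound states on brooms, and uniqueness of ground states on the 𝒯-graph up to the cubic power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agostinho, Correia and Tavares classified the positive solutions of $-u''+u=u^{p-1}$ on the graph made of one pendant and two half-lines. We give the complete classification for any number of half-lines, any $p>2$ and any length. The key result is that the length function is monotone up to a sharp threshold and exactly S-shaped beyond it. We also determine all action ground states. For two half-lines we prove their conjecture on the uniqueness of energy ground states, in the range $2<p\le4$, and show that uniqueness fails for $9/2\le p<6$.

## 1. Results

The *broom* $\mathcal B_{H,\ell}$ consists of $H$ half-lines and a pendant $[0,\ell]$ joined at a vertex $0$. The 𝒯-graph is $\mathcal B_{2,\ell}$. We study real $H^1$ solutions of
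$$-u''+u=|u|^{p-2}u,\qquad p>2,\tag{1}$$
with Kirchhoff conditions. The equation with frequency $\lambda>0$ reduces to (1) on replacing $\ell$ by $\ell\sqrt\lambda$. Put
$$q=p-2,\qquad \sigma=\frac q2,\qquad f(t)=\frac{t^2}2-\frac{|t|^p}p,\qquad k=f(1),\qquad \varphi(x)=\Big(\frac p2\operatorname{sech}^2\sigma x\Big)^{1/q}.$$
As in [1, 2], an *action ground state* minimises $S(u)=\int(\frac12u'^2+f(u))$ among nontrivial solutions. An *energy ground state* minimises $\int(\frac12u'^2-\frac1p|u|^p)$ at fixed mass $\int u^2$.

A solution with $u(0)>0$ equals $\varphi(x+s)$ on $H^+$ half-lines and $\varphi(x-s)$ on the other $H^-$, for some $s>0$ (see §2). Its *index* is $\theta=H^+-H^-$. On the pendant it solves (1) with
$$u(0)=\varphi(s),\qquad u'(0)=-\theta\varphi'(s).\tag{2}$$
For real $\theta\ge1$, let $L_\theta(s)$ be the first zero of $u'$ for this initial value problem. Let $\mathcal N_\theta(\ell)$ be the number of roots of $L_\theta(s)=\ell$.

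### Previously known results

* Theorem 1.2 of [1] classifies the positive solutions for $H=2$.
* Theorem 1.9 of [2] gives $\mathcal N_\theta\equiv1$ for $1\le\theta\le2$, and $\mathcal N_\theta(\ell)\ge2$ for some $\ell$ when $\theta$ is sufficiently large. It leaves the intermediate indices open and gives no upper bound on $\mathcal N_\theta$. Action ground states on brooms are shown in [2] to be symmetric for large $\ell$. Their symmetry for small $\ell$, and their identification among the monotone solutions, are posed as open problems.
* On the 𝒯-graph with $2<p<6$, energy ground states exist for every mass [4] and are unique outside a countable set of masses [7]. They are non-unique for some mass when $p$ is sufficiently close to $6$ ([1]; see [5] for general graphs).
* Conjecture 1.6 of [1] asserts uniqueness for all masses when $p$ is close to $2$, and the numerics there suggest this up to $p=4$. A partial answer in [3] gives orbital stability for $p$ near $2$ and $\lambda$ in a fixed compact set. That paper also proves nondegeneracy for all frequencies but one. The analogue of the conjecture on an interval, for $p$ near $2$, is proved in [6].

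### New results

**Theorem 1 (classification).** For every $p>2$ there is $\theta_*(p)\in(3,\infty)$, characterised by (8) below, with the following properties.

1. If $1\le\theta\le\theta_*$, then $\mathcal N_\theta\equiv1$.
2. If $\theta>\theta_*$, then $L_\theta$ has exactly two critical points: a local maximum with value $\ell_+$, followed by a local minimum with value $\ell_-$. Thus $\mathcal N_\theta=3$ on $(\ell_-,\ell_+)$, $\mathcal N_\theta(\ell_\pm)=2$, and $\mathcal N_\theta=1$ elsewhere.
3. $\theta_*(p)<4$ for all large $p$.
4. The number of positive solutions on $\mathcal B_{H,\ell}$ is exactly
$$\sum_{0\le i<H/2}\binom Hi\mathcal N_{H-2i}(\ell)\;+\;\mathbf 1_{H\text{ even}}\binom H{H/2}\Big(2\Big\lceil\frac{\ell\sqrt{p-2}}\pi\Big\rceil-1\Big).$$

For $H=2$ this is [1, Theorem 1.2]. For $H=3$ there are always exactly four positive solutions. The positive solution decreasing on all half-lines is unique for all $p$ and $\ell$ if and only if $H\le3$. Since $\theta$ is real, parts 1 and 2 also complete [2, Theorem 1.9] for all regular single-knot graphs.

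**Theorem 2 (action ground states).** Let $H\ge2$, $p>2$ and $\ell>0$. Up to sign, every action ground state on $\mathcal B_{H,\ell}$ is positive and has index $H$. It is therefore symmetric and decreasing away from the tip.

If $H\le\theta_*(p)$, the positive action ground state is unique. If $H>\theta_*(p)$, it is unique except at exactly one length $\ell_c\in(\ell_-,\ell_+)$, where there are exactly two. It is given by the smallest root of $L_H(s)=\ell$ for $\ell<\ell_c$, and by the largest root for $\ell>\ell_c$.

**Theorem 3 (the 𝒯-graph).** Let $u^\lambda$ be the positive action ground state of frequency $\lambda$ on $\mathcal B_{2,1}$, and let $\Theta(\lambda)$ be its mass.

1. For all $p>2$ and $\lambda>0$, $u^\lambda$ is nondegenerate.
2. If $2<p\le4$, then $\Theta'>0$ everywhere. Every $u^\lambda$ is orbitally stable and is an energy ground state. The positive energy ground state is unique for every mass.
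3. If $9/2\le p<6$, then $u^\lambda$ is orbitally unstable on an interval of frequencies, and some mass has at least two positive energy ground states.

The range $4<p<9/2$ is not decided here. Auxiliary notation introduced inside a proof is local to it.

## 2. Reduction to the length function

A solution with $u(0)=0$ vanishes on the half-lines, hence everywhere. So let $z=u(0)>0$ and write $z=\varphi(s)$ with $s\ge0$. On each half-line $u=\varphi(x\pm s)$. The case $s=0$ would give $u=\varphi$ on the pendant, contradicting $u'(\ell)=0$. Set
$$T=\tanh\sigma s,\qquad \kappa=\theta^2-1,\qquad e=\kappa f(z).$$
Then $\varphi'(s)=-Tz$ and $2f(z)=T^2z^2$, and $u'^2=2f(u)+2e$ on the pendant. There are three cases.

* If $\theta=0$, then $u$ is a positive Neumann solution on $[0,\ell]$. By [1, Theorem 1.2(3)] there are exactly $2\lceil\ell\sqrt q/\pi\rceil-1$ of these.
* If $\theta=\pm1$, then $u=\varphi(x\mp s)$ on the pendant. This gives one solution ($s=\ell$) for $\theta=1$ and none for $\theta=-1$.
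* If $|\theta|>1$, the orbit is periodic with turning points $\pm u_e$, where $u_e>\varphi(0)$ and $f(u_e)=-e$. A solution is positive exactly when $\theta>1$ and $L_\theta(s)=\ell$.

Choosing which half-lines carry $\varphi(x-s)$ gives Theorem 1(4).

From now on $\theta>1$. We have
$$L_\theta(s)=\mathcal L(z,e),\qquad \mathcal L(z,e):=\int_z^{u_e}\frac{dt}{\sqrt{2f(t)+2e}}.$$
The function $\mathcal L$ is smooth, because $u''\ne0$ at the turning point, and $\partial_z\mathcal L<0$. As $s\to0$ the data (2) tend to $(\varphi(0),0)$, where $u''<0$, so $L_\theta\to0$. As $s\to\infty$ they tend to the equilibrium $(0,0)$, so $L_\theta\to\infty$.

## 3. Convexity properties of the nonlinearity

Use $X=k-f(t)\in(0,\infty)$ as a coordinate on $t>1$. Primes on functions of $X$ denote $d/dX$. Define
$$G=\frac{dX}{dt}=t^{p-1}-t,\qquad \gamma=\frac{G'}G,\qquad a=X\gamma-\frac12,\qquad B=\frac aG.$$
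As a function of $t$, $a$ is analytic at $t=1$ and vanishes there. So $B$ is bounded near $X=0$.

**Lemma 4.**

* (a) $G'>0$ and $G''<0$. The functions $\gamma$ and $-G''/G$ are decreasing.
* (b) $a>0$. On $(0,k]$, $a$ is increasing and concave.
* (c) $B'<0$, and $XB$ increases to $\infty$.
* (d) $C(X):=(X-k)B(X)$ is increasing and concave on $[k,\infty)$.

The signs of $a$ and $B'$ appear, in other notation, in [1–3]. We reprove them.

*Proof.* Put
$$j=\frac q{t^q-1},\quad \eta=j+q,\quad m=\eta+1,\quad n=\eta+2,\quad N=tG,\quad r=\frac XN,$$
and let $\delta=t\,d/dt=N\,d/dX$. Then
$$\delta\eta=\delta j=-\eta j,\qquad \delta G=mG,\qquad \delta N=nN,\qquad \delta r=1-nr.$$
Moreover $\zeta:=(X-k)/N=(2-j)/(2p)$. So $X\le k$ if and only if $j\ge2$.

**(a)** We have $\gamma=m/N$ and $-G''/G=(m+\eta j)/N^2$. Both are positive and decreasing.

**(b)** We have $\gamma'=-P/N^2$, where $P=mn+\eta j=2\eta^2+(3-q)\eta+2$. The function $h=a/\gamma=X-1/(2\gamma)$ vanishes at $0$, and
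$$h'=1-\frac P{2m^2}=\frac{(1+q)\eta}{2(1+\eta)^2}>0.$$
Hence $a>0$. On $(0,k]$ we have $\eta>1$, so $h'$ increases with $X$. Therefore $h/X=a/(a+\frac12)$ increases there, and so does $a$.

For concavity let $\omega=(-\gamma')^{-1/2}=NP^{-1/2}$. Then $\omega'=\tilde P/(2P^{3/2})$, where
$$\tilde P=2nP+\eta jP_\eta=8\eta^3+(17-7q)\eta^2+(16-7q+q^2)\eta+8.$$
The derivative of $\omega'$ with respect to $\eta$ has the sign of
$$2\tilde P_\eta P-3\tilde PP_\eta=(1+q)\big[\eta^2(4\eta-q)+\eta(19\eta-11q-8)+q^2\eta+4q-8\big].$$
This is positive for $\eta\ge q+2$. So $\omega$ is concave on $(0,k]$, with $\omega(0^+)=0$. Thus $\omega/X$ decreases, and so does $X^2\gamma'=-(X/\omega)^2$. Since $(X^2\gamma')'=Xa''$, we get $a''\le0$.

**(c), (d)** Starting from $GB=mr-\frac12$ and differentiating,
$$NGB'=\tfrac32m-rQ,\qquad N^2GB''=rR-\tfrac52Q,$$
where
$$Q=m(2m+1)+\eta j,\qquad R=(3m+2)Q+\eta j(5m+j).$$
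Using $m-j=1+q$, one finds
$$3m^2-Q=(1+q)\eta>0,\qquad 5Q^2-3mR=(1+q)\eta\,[(3+2q)m+5j]>0.\tag{3}$$

We claim that
$$r_-:=\frac{3m}{2Q}<r<r_+:=\frac1D,\qquad D=n+\frac{\eta j}n.\tag{4}$$
Indeed, $X-Nr_\pm$ tends to $0$ as $X\to0$, and its derivative is $1-nr_\pm-\delta r_\pm$. This derivative equals
$$\frac{5Q^2-3mR}{2Q^2}>0\quad\text{for }r_-,\qquad \frac{\eta j\,(2\eta j-(\eta+j)n)}{n^2D^2}<0\quad\text{for }r_+.$$
This proves (4). Its first inequality says that $B'<0$.

On $(0,k]$, the function $XB=a\cdot X/G$ increases by (a) and (b). For the rest of the proof let $X\ge k$, so that $0<j\le2$ and $\zeta\ge0$.

We have $G\,(XB)'=\chi(r)$, where $\chi(r)=-Qr^2+\frac52mr-\frac12$ is concave in $r$. At the endpoints of (4),
$$\chi(r_-)=\frac{3m^2-Q}{2Q}>0,\qquad \chi(r_+)=\frac{\eta\,\big[4-2j+q((1+j)\eta+4)\big]}{2n^2D^2}>0.$$
So $XB$ increases, and hence so does $C=(1-k/X)XB$. As $t\to\infty$, we have $r\to1/p$ and $a\to q/(2p)$, so $XB=atr\to\infty$.

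Finally, $NG\,C''=\Psi(r)$, where
$$\Psi(r)=3m-2rQ+\zeta\,(rR-\tfrac52Q)$$
is affine in $r$. By (3), $\Psi(r_-)=\zeta(3mR-5Q^2)/(2Q)\le0$. Substituting $p=\eta+2-j$ and expanding gives
$$-\frac{4pnD}\eta\Psi(r_+)=2j\eta^3+(2-j+j^2)\eta^2+(6-17j+17j^2-3j^3)\eta+4-4j-7j^2+4j^3.$$
The coefficient of $\eta$ is at least $6-17j+14j^2>0$ for $j\le1$. It is at least $(j-1)(11j-6)\ge0$ for $1\le j\le2$. So the right side increases with $\eta$, and is at least its value at $\eta=j$. That value is
$$4+2j(10j-1)(j-1)\ \ge\ 4-20j^2(1-j)_+\ \ge\ 4-\tfrac{80}{27}>0.$$
Hence $\Psi(r_+)<0$, and $C''\le0$ by (4). ∎

## 4. Proof of Theorem 1

### Step 1: the derivative of $L_\theta$

Formula (7) below is a form of the derivative formula used in [2, 3], whose method goes back to [9].

For $z\ge1$ put $y=f(z)$, $x=k-y$ and $E=k+e$. Then
$$\sqrt2\,\mathcal L=I(x,E):=\int_x^E\frac{dX}{G(X)\sqrt{E-X}}.$$
Rescale $X$ in $I(\mu x,\mu E)$ and differentiate at $\mu=1$. This gives
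$$xI_x+EI_E=-\int_x^E\frac{B(X)\,dX}{\sqrt{E-X}},\tag{5}$$
where the first term is absent if $x=0$. In particular $\partial_e\mathcal L(1,e)<0$.

For $z\le1$, split the integral defining $\mathcal L$ at $t=1$, and note that $de/ds\le0$. We obtain
$$\partial_e\mathcal L<0,\qquad L_\theta'=\frac1\theta+\partial_e\mathcal L\,\frac{de}{ds}\ge\frac1\theta\qquad(z\le1).\tag{6}$$

For $z>1$, the variable $y\in(0,k)$ increases with $s$, and
$$E-x=\theta^2y,\qquad E+\kappa x=\theta^2k,\qquad I_x=-\frac1{\theta G(x)\sqrt y},\qquad \frac{dy}{ds}=G(x)\sqrt{2y}.$$
Insert these and (5) into $dI/dy=-I_x+\kappa I_E$. The result is
$$L_\theta'(s)=\frac{\theta k}E\big(1-\Phi_\theta(y)\big),\qquad \Phi_\theta(y)=\frac\kappa k\int_0^1\frac{y\,G(k-y)\,B\big(k+(\theta^2\xi-1)y\big)}{\sqrt{1-\xi}}\,d\xi.\tag{7}$$

### Step 2: $\Phi_\theta$ is strictly concave

It suffices to show that $\psi(y)=yG(k-y)B(k+cy)$ is strictly concave on $(0,k)$ for each $c>-1$. Write $X=k+cy>x$.

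If $c\ge0$, Lemma 4(a),(d) gives
$$\psi''=yG''(x)B(X)-2G'(x)C'(X)+cG(x)C''(X)<0.$$

If $c=-d$ with $0<d<1$, then $X<k$. With $\beta=-B'(X)/B(X)>0$,
$$\frac{\psi''}{G(x)B(X)}=2\big(d\beta-\gamma(x)\big)+y\Big[d^2\frac{B''}B(X)-2d\beta\gamma(x)+\frac{G''}G(x)\Big].$$
Since $a=BG$ is increasing, $\beta\le\gamma(X)\le\gamma(x)$. So the first term is negative. Since $a$ is concave, Lemma 4(a) gives
$$\frac{B''}B(X)\le2\beta\gamma(X)-\frac{G''}G(X)\le2\beta\gamma(x)-\frac{G''}G(x).$$
So the bracket is nonpositive, and $\psi''<0$.

### Step 3: the threshold

Since $B$ is bounded and $G(0)=0$, the function $\Phi_\theta(y)$ is jointly continuous for $\theta\ge1$ and $0\le y\le k$. It vanishes at $y=0$, at $y=k$ and at $\theta=1$.

In (7) the argument of $B$ is $X=x+\xi y+\kappa\xi y$. By Lemma 4(c), for $\xi>0$ the product $\kappa B(X)=(\kappa/X)\cdot XB(X)$ increases strictly to $\infty$ with $\kappa$. So there is a unique $\theta_*$ with
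$$\max_{0<y<k}\Phi_{\theta_*}(y)=1.\tag{8}$$

By (6), (7) and strict concavity, $L'_\theta$ is positive for $\theta<\theta_*$, and positive except at one point for $\theta=\theta_*$. For $\theta>\theta_*$ it has exactly two zeros, both with $z>1$, and sign pattern $+,-,+$. This proves parts 1 and 2.

### Step 4: $\theta_*>3$

Let $h(t)=\sqrt{(t^p-t^2)/(t^p+\kappa)}$ for $t\ge1$. Then
$$Y(t):=2\sqrt{t^p+\kappa}\;\frac{dh}{dt}=\frac q{\sqrt{t^q-1}}+\frac{\kappa p\sqrt{t^q-1}}{t^p+\kappa}>0.$$
The substitutions $u=zt$ and $h(t)=T\sin\alpha$ give
$$L_\theta=\int_1^{h^{-1}(T)}\frac{dt}{\sqrt{t^p+\kappa}\,\sqrt{T^2-h^2}}=\int_0^{\pi/2}\frac{2\,d\alpha}{Y\big(h^{-1}(T\sin\alpha)\big)}.$$
With $Z=p(t^q-1)/(q(t^p+\kappa))$,
$$t\frac{dY}{dt}=-\frac{q^2t^q}{2(t^q-1)^{3/2}}\big(1-\kappa Z+2\kappa t^2Z^2\big).$$
For $0<\kappa\le8$ and $t>1$ the discriminant $\kappa^2-8\kappa t^2$ is negative, so $dY/dt<0$. The last integrand then has positive derivative in $T$, and $L_\theta'>0$ by Fatou's lemma. In particular $\max\Phi_3<1$, so $\theta_*>3$.

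### Step 5: large $p$

As $p\to\infty$ we have $k\to\frac12$. Locally uniformly in $X>0$, we also have $t\to1$ and $t^q/p\to X$. Hence $G/p\to X$, $a\to\frac12$ and $pB\to1/(2X)$. Therefore
$$\Phi_4(k/3)\to\frac52\int_0^1\frac{d\xi}{(1+8\xi)\sqrt{1-\xi}}=\frac{5\log(3+2\sqrt2)}{6\sqrt2}>1.03.$$
This proves part 3. ∎

## 5. Proof of Theorem 2

Let $R(z)=\int_z^{\varphi(0)}\sqrt{2f}$. A half-line carrying $\varphi(x\pm s)$ has action $R(0)\mp R(z)$. So a solution with $u(0)=z>0$ and index $\theta$ has action $HR(0)+\Delta$, where
$$\Delta=(\text{action on the pendant})-\theta R(z).$$
For a root of $L_\theta(s)=\ell$, with any real $\theta>1$, the quantity $\Delta$ equals
$$A(z,e,\theta,\ell):=\int_z^{u_e}\sqrt{2f+2e}\;dt-e\ell-\theta R(z).$$
When $e=(\theta^2-1)f(z)$ we have $\partial_zA=0$. So along any path satisfying this relation,
$$dA=(\mathcal L-\ell)\,de-R(z)\,d\theta-e\,d\ell.\tag{9}$$
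We also use the implication
$$\tilde z<z,\quad\tilde z\le1,\quad\mathcal L(\tilde z,\tilde e)=\mathcal L(z,e)\quad\Longrightarrow\quad\tilde e>e.\tag{10}$$
Indeed, otherwise (6) gives $\mathcal L(\tilde z,\tilde e)\ge\mathcal L(\tilde z,e)>\mathcal L(z,e)$.

Let $\mu_\theta(\ell)$ be the least value of $\Delta$ over the roots of $L_\theta(s)=\ell$.

**Step 1: roots of the same index.** Let $\theta>\theta_*$. For $\ell\in(\ell_-,\ell_+)$ there are three roots $s_1<s_2<s_3$, and $z_1>z_2>1$. We have $e_1<e_2<e_3$, because $e$ increases with $s$ while $z\ge1$, and (10) covers the case $z_3\le1$.

By (9), $d\Delta_i/d\ell=-e_i$. Also $\Delta_2=\Delta_3$ at $\ell_-$ and $\Delta_2=\Delta_1$ at $\ell_+$. Hence $\Delta_2>\max(\Delta_1,\Delta_3)$ on $(\ell_-,\ell_+)$. Moreover $\Delta_1-\Delta_3$ increases strictly, from a negative value at $\ell_-$ to a positive value at $\ell_+$. Let $\ell_c$ be its zero.

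For every $\theta>1$, whether there is one branch or three, it follows that $\mu_\theta$ is continuous and strictly decreasing, with $\mu_\theta(0^+)=0$.

**Step 2: $\mu_{\tilde\theta}(\ell)<\mu_\theta(\ell)$ for $\tilde\theta>\theta>1$.** Let $(z,e)$ be a minimising root for $\theta$.

Suppose $z\le1$. By (6), $\mathcal L(1,\kappa k)\le\ell$, and this persists as $\kappa$ increases. So the root continues smoothly within $z\le1$ to every larger index. Along it, $d\Delta/d\theta=-R(z)<0$.

Suppose $z>1$. First keep $e$ fixed and raise the index to $\tilde\theta$, increasing $z$ so that $e=\kappa f(z)$ still holds. By (9), $A$ decreases strictly, and at the end $\mathcal L<\ell$.

Next keep $\tilde\theta$ fixed and increase $s$ until $\mathcal L=\ell$ for the first time, at a point $(\tilde z,\tilde e)$. This changes $A$ by $\int(\mathcal L-\ell)\,de$, which is negative if $\tilde z\ge1$.

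If $\tilde z<1$, then $\tilde e>e$ by (10). Write $\mathcal L^+\le\mathcal L^-$ for the lengths on the parts $z\ge1$ and $z\le1$ of the curve, as functions of $e$. The change in $A$ is then
$$\int_e^{\tilde e}(\mathcal L^+-\ell)+\int_{\tilde e}^{(\tilde\theta^2-1)k}(\mathcal L^+-\mathcal L^-)<0.$$

**Step 3: the remaining solutions.** For $\theta=1$ we have $\Delta=0$. For $\theta\le0$, testing the equation with $u$ shows that the action on the pendant is $(\frac12-\frac1p)\int_0^\ell|u|^p-\frac12\theta Tz^2>0$. So $\Delta>0$. In both cases $\Delta>\mu_H(\ell)$.

A sign-changing solution with $\theta\ge2$ consists, on the pendant, of a monotone piece of length $L_\theta(s)<\ell$ followed by a Neumann solution, which has positive action. So $\Delta>\mu_\theta(L_\theta(s))>\mu_\theta(\ell)$.

Thus the least action is $HR(0)+\mu_H(\ell)$. Up to sign, it is attained only by positive solutions of index $H$, and Step 1 identifies them. ∎

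## 6. Proof of Theorem 3

Here $\theta=2$, $L=L_2$ and $\ell=\sqrt\lambda=L(s)$. By §4, $L'>0$. We use the following known facts.

* **(F1)** The function $u^\lambda$ minimises $\int(u'^2+\lambda u^2)$ at fixed $L^p$ norm [1, §3.1]. So it has Morse index one.
* **(F2)** For $p<6$, every mass has a positive energy ground state, and each one equals some $u^\lambda$ [4; 1, Theorem 1.3]. Also, $\Theta(\lambda)\lambda^{-(6-p)/(2q)}$ lies between two positive constants [1, §3.3].
* **(F3)** If $u^\lambda$ is nondegenerate with Morse index one, it is orbitally stable when $\Theta'(\lambda)>0$ and unstable when $\Theta'(\lambda)<0$ [8; 3, §2].

### 6.1 Nondegeneracy

Let $w\in H^1$ solve the linearised equation. On both half-lines $w=c\,\varphi'(x+s)$, with the same $c$ by continuity. The vertex conditions then force $w=c\,\partial_su$ on the pendant, where $u(\cdot\,;s)$ solves (1), (2).

Differentiating $u'(L(s);s)=0$ gives $\partial_su'(\ell)=-u''(\ell)L'(s)\ne0$. Since $w'(\ell)=0$, we get $c=0$. This proves part 1. By the implicit function theorem, $\lambda\mapsto u^\lambda$ is $C^1$.

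### 6.2 The sign of $\Theta'$

Let $M(\ell)$ and $S(\ell)$ be the mass and action of the ground state of (1) on $\mathcal B_{2,\ell}$. Then $\Theta=\ell^{(2-\sigma)/\sigma}M$. The identities
$$\int u'^2+M=\int u^p,\qquad \int u'^2-M+\frac2p\int u^p=2e\ell$$
give $M=\frac{p+2}qS-e\ell$. By (9), $dS/d\ell=-e$. Put
$$b=\frac{\sigma(1-T^2)}{T^2},\qquad \Lambda=\frac{TL}{L'}>0.$$
Then $T^2=\sigma/(\sigma+b)$, $2e=3T^2z^2$ and $d\log e/ds=2T(b-1)$. Consequently
$$\frac{\sigma M}{z^2}\frac{d\log\Theta}{d\ell}=\Gamma-\Xi,\qquad \Gamma=\frac{(2-\sigma)M}{z^2L},\qquad \Xi=3T^2\big[1+\sigma+\sigma(b-1)\Lambda\big].\tag{11}$$

On the pendant, measure $x$ from the tip. Set $t=u/z\ge1$, $\rho=t^2$ and $v=-u'/u$, and write $\alpha=3T^2/\rho$ and $\beta=(1-T^2)\rho^\sigma$. Then $v$ increases from $0$ to $2T$, and
$$v^2=1+\alpha-\beta,\qquad v'=\alpha+\sigma\beta=T^2\Big(\frac3\rho+b\rho^\sigma\Big).\tag{12}$$
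Let $\rho_0$ be the value of $\rho$ at the tip. It is the zero of the decreasing function $\rho\mapsto1+\alpha-\beta$. Since $v'$ is convex in $\log\rho$, it is largest at an end of the pendant:
$$v'\le T^2\max\Big\{3+b,\ \ \sigma+b+\frac{3(1+\sigma)}{\rho_0}\Big\}.\tag{13}$$

For the half-lines, put $\tau=\tanh\sigma x$. Then
$$-\Big(\frac{\varphi^2}{1+\tau}\Big)'=\varphi^2\Big[1-(1-\sigma)\frac{1-\tau}{1+\tau}\Big].$$
Hence
$$\int_s^\infty\varphi^2\ge\frac{z^2}{1+T}\quad\text{if }\sigma\le1,\qquad \int_s^\infty\varphi^2\le\frac{z^2}{1+T}\quad\text{if }\sigma\ge1.\tag{14}$$

### 6.3 The case $2<p\le4$

Here $0<\sigma\le1$.

**Lemma 5.** $\Gamma\ge\frac{10}3\sigma+(1-\sigma)\max\{2,3T^2\}$.

*Proof.* By (12), $(vt^{-\sigma})'=t^{-\sigma}\big(\sigma+3(1+\sigma)T^2t^{-2}\big)$. The integral of this over the pendant is $2T$. So (14) gives
$$\frac M{z^2}\ge\int_0^L\Big[t^2+\frac{t^{-\sigma}\big(\sigma+3(1+\sigma)T^2t^{-2}\big)}{T(1+T)}\Big]dx.$$
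Use $t^{-\sigma}\ge t^{-1}$, $2-\sigma\ge1$ and $(2-\sigma)(1+\sigma)\ge2$. Then $2-\sigma$ times the integrand is at least $\sigma\Gamma_1+(1-\sigma)\Gamma_0$, where
$$\Gamma_1=t^2+\frac{t^{-1}+6T^2t^{-3}}{T(1+T)},\qquad \Gamma_0=2t^2+\frac{6T}{(1+T)t^3}.$$
Clearly $\Gamma_0\ge2$. Also $\Gamma_0\ge T(2t^2+3t^{-3})\ge5T\ge3T^2$.

It remains to show $\Gamma_1\ge\frac{10}3$. We may assume $c:=\frac{10}3-t^2>0$. The claim then reads
$$(6t^{-3}-c)T^2-cT+t^{-1}\ge0.$$
This polynomial in $T$ is positive at $T=0$. Since $t^2c\le\frac{25}9$ and $t^3c\le\frac{8\sqrt2}3$, its discriminant multiplied by $t^4$ is
$$(t^2c)^2+4t^3c-24\le\tfrac{625}{81}+\tfrac{32\sqrt2}3-24<0.\qquad∎$$

**Lemma 6.** If $b\le1$, then $\Xi\le3\sigma+3(1-\sigma)T^2$. If $b>1$, then $\Xi\le3\sigma+\frac{16}{63}$.

*Proof.* Write $L=\int_0^{2T}dv/(\alpha+\sigma\beta)$. Here $\alpha,\beta>0$ are determined as functions of $v$ and $s$ by
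$$\alpha-\beta=v^2-1,\qquad \alpha^\sigma\beta=\frac{(2e)^\sigma}{1+\sigma}.$$
Thus, at fixed $v$,
$$\partial_s\alpha=\partial_s\beta=2T(b-1)\frac{\sigma\alpha\beta}{\alpha+\sigma\beta}.$$
Also $dT/ds=bT^2$. Differentiating the integral gives
$$L'=\frac{2b}{3+b}-2T(b-1)(1+\sigma)\int_0^L\frac{\sigma\alpha\beta}{(\alpha+\sigma\beta)^2}\,dx.$$
The integrand is at most $\frac14$. Let $W=2/(TL)$, which is the mean of $v'/T^2$ over the pendant. Then, for some $\vartheta\in[0,1]$,
$$\frac1\Lambda=\frac{bW}{3+b}-\frac{1+\sigma}2(b-1)\vartheta.\tag{15}$$

*Case $b\le1$.* Since $3^\sigma\le1+2\sigma$, at $\rho=3$ we have $1+\alpha-\beta\ge2T^2(1-b)\ge0$. So $\rho_0\ge3$, and (13) gives $W\le3+b$. By (15), $\Lambda\ge1$. Therefore
$$\Xi\le3T^2(1+\sigma b)=3T^2+3\sigma^2(1-T^2)\le3\sigma+3(1-\sigma)T^2.$$

*Case $b>1$.* We have $\rho^\sigma\ge1+2\sigma\log t\ge1+2\sigma(1-1/t)$. Inserting this in (12) and minimising over $1/t\in[0,1]$ gives $W\ge3+b-\frac13(3-\sigma b)_+^2$. Hence
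$$\frac1\Lambda\ge g(\sigma):=b-\frac{b\,(3-\sigma b)_+^2}{3(3+b)}-\frac{1+\sigma}2(b-1).$$
For fixed $b$, the function $g$ is concave, with
$$g(0)=\frac{b^2-2b+3}{2(3+b)}>0,\qquad g(1)=1-D,\qquad D:=\frac{b(3-b)_+^2}{3(3+b)}\le\frac13.$$
So $g(\sigma)\ge\sigma(1-D)$, and $\sigma\Lambda-1\le\frac32D$. Since $T^2\le1/(1+b)$,
$$\Xi-3\sigma=3T^2(b-1)(\sigma\Lambda-1)\le\frac32\,(b-1)(3-b)_+^2\,\frac b{(b+1)(b+3)}\le\frac32\cdot\frac{32}{27}\cdot\frac17=\frac{16}{63}.\qquad∎$$

Lemma 5 gives both $\Gamma>3\sigma+3(1-\sigma)T^2$ and $\Gamma\ge3\sigma+\frac13$. By Lemma 6, $\Gamma>\Xi$ in both cases, so $\Theta'>0$ by (11). Part 2 now follows from (F1)–(F3).

### 6.4 The case $9/2\le p<6$

Here $\frac54\le\sigma<2$. Choose $s$ with $b=1$. Then $\Xi=3\sigma$ and $T^2=\sigma/(1+\sigma)\ge\frac59$, so $T(1+T)>1.3$.

Since $3^\sigma\ge1+2\sigma$, we have $1<\rho_0\le3$. Thus (13) gives $2T/L\le\sigma(1+3/\rho_0)$. Together with (14), this yields
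$$\frac M{\sigma z^2L}\le\frac{\rho_0}\sigma+\frac2{\sigma(1+T)L}\le0.8\,\rho_0+\frac{1+3/\rho_0}{1.3}<4.$$
The last inequality holds at $\rho_0=1$ and $\rho_0=3$, hence in between by convexity. So $\Gamma<4\sigma(2-\sigma)\le3\sigma=\Xi$. Therefore $\Theta'<0$ on an interval, and (F3) gives instability there.

Non-uniqueness follows by the idea of [1, Theorem 1.5]. Suppose each mass $\nu$ had only one positive energy ground state, $u^{\lambda(\nu)}$. If $\nu_i\to\nu>0$, then $\lambda(\nu_i)$ stays in a compact subset of $(0,\infty)$ by (F2). Every limit point gives a ground state of mass $\nu$, as one sees by comparing with $\sqrt{\nu_i/\nu}\,w$ for arbitrary $w$ of mass $\nu$.

So $\lambda(\cdot)$ is continuous. It is injective because $\Theta(\lambda(\nu))=\nu$. By (F2) it tends to $0$ as $\nu\to0$ and to $\infty$ as $\nu\to\infty$. It is therefore an increasing bijection of $(0,\infty)$ with inverse $\Theta$. This contradicts $\Theta'<0$ on an interval. ∎

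## References

1. F. Agostinho, S. Correia, H. Tavares, *Classification and stability of positive solutions to the NLS equation on the 𝒯-metric graph*, Nonlinearity 37 (2024), 025005; arXiv:2306.13521.
2. F. Agostinho, S. Correia, H. Tavares, *A comprehensive study of bound-states for the nonlinear Schrödinger equation on single-knot metric graphs*, arXiv:2502.14097.
3. F. Agostinho, S. Correia, H. Tavares, *Stability transitions of NLS action ground-states on metric graphs*, arXiv:2506.23166.
4. R. Adami, E. Serra, P. Tilli, *NLS ground states on graphs*, Calc. Var. Partial Differential Equations 54 (2015), 743–761.
5. S. Dovetta, *Non-uniqueness of normalized ground states for nonlinear Schrödinger equations on metric graphs*, Proc. London Math. Soc. 130 (2025); arXiv:2409.04098.
6. S. Dovetta, L. Guo, *Uniqueness and non-uniqueness of least energy normalized solutions for nonlinear Schrödinger equations on compact metric graphs*, arXiv:2608.23710.
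7. S. Dovetta, E. Serra, P. Tilli, *Uniqueness and non-uniqueness of prescribed mass NLS ground states on metric graphs*, Adv. Math. 374 (2020), 107352.
8. M. Grillakis, J. Shatah, W. Strauss, *Stability theory of solitary waves in the presence of symmetry, I*, J. Funct. Anal. 74 (1987), 160–197.
9. A. Kairzhan, R. Marangell, D. E. Pelinovsky, K. L. Xiao, *Standing waves on a flower graph*, J. Differential Equations 271 (2021), 719–763.
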